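\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\Prb{\mathbb{P}}
\newcommand\cH{\mathcal{H}}

\title{Clustering in long-range threshold voter models on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the threshold voter model on $\Z$ with range $r$ and threshold $T$. Each site holds one of two opinions, and changes it at rate $1$ whenever at least $T$ of its $2r$ neighbours disagree with it. For $T=\lceil 2\theta r\rceil$ and $r$ large, it has been known since the early 1990s that the opinions can coexist if $\theta<1/4$, and that every site fixates if $\theta>1/2$. Clustering was conjectured for $1/4<\theta<1/2$.

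We prove this conjecture on the line: from any initial configuration, any fixed interval is unanimous at time $t$ with probability tending to $1$. In addition we show that the interface between the two opinions is tight, and that it converges to a Brownian motion. Our starting point is the half-space growth condition for bootstrap percolation used by Falgas-Ravry and Sarkar. The conjecture remains open in higher dimensions.
\end{abstract}

\section{Introduction}
\subsection{Background}
Voter models describe two opinions competing on a lattice, neither having an advantage over the other. The basic question about such a model is whether it \emph{clusters}, meaning that any two given sites agree with probability tending to $1$ as time goes on. Two ways in which this can fail are \emph{coexistence} of the opinions in a changing equilibrium, and \emph{fixation}, in which each site changes opinion only finitely often. For the linear voter model the question is answered by duality with coalescing random walks. Most nonlinear models have no such dual.

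Threshold voter models were introduced by Cox and Durrett~\cite{CD91} in 1991. Here a site of $\Z^d$ changes opinion at rate $1$ if at least $T$ sites within distance $r$ disagree with it. The case $T=1$ is well understood. Liggett~\cite{Lig94} proved coexistence for all $(d,r)\neq(1,1)$, and Handjani~\cite{Han99} proved a complete convergence theorem.

When $T$ is a fixed proportion $\theta$ of the number of neighbours and $r$ is large, three phases are expected. Durrett and Steif~\cite{DS93} proved fixation for $\theta>1/2$. Durrett~\cite{Dur92} proved that for $\theta<1/4$ there is a stationary distribution in which both opinions are present. The remaining part of the picture that emerged from this work has stayed conjectural; see~\cite[Chapter 5]{Dur95} and~\cite[Part II]{Lig99} for accounts of the subject.

\begin{conjecture}\label{conj}
Let $1/4<\theta<1/2$ be fixed. Then the threshold voter model clusters for all sufficiently large $r$.
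\end{conjecture}

The closest earlier result is due to Andjel, Liggett and Mountford~\cite{ALM92}, who proved in 1992 that in dimension $1$ the model clusters when $T=r$, that is, at $\theta=1/2$ exactly. We know of no proof of clustering for any pair $(r,T)$ with $T<r$.

In one dimension, clustering is closely related to the behaviour of the boundary between two half-lines of opposite opinions. For linear voter models, Cox and Durrett~\cite{CD95} proved that the width of this boundary is tight, by studying the number of pairs of sites whose opinions are in the wrong order. This quantity was later used by Belitsky, Ferrari, Menshikov and Popov~\cite{BFMP01} and by Sturm and Swart~\cite{SS08}. These arguments rest on exact identities for linear dynamics.

\subsection{The threshold voter model}
Let $r$ and $T$ be positive integers. A \emph{configuration} is an element $\xi$ of $\{0,1\}^{\Z}$. The threshold voter model is the Markov process $(\xi_t)_{t\ge0}$ in which $\xi(x)$ flips at rate $1$ if
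\[
|\{y:\ |y-x|\le r,\ \xi(y)\neq\xi(x)\}|\ge T,
\]
and at rate $0$ otherwise. Thus $\theta=T/2r$.

An \emph{interface} is a configuration that equals $1$ at all sites far enough to the left and $0$ at all sites far enough to the right. For an interface $\xi$, let $\ell(\xi)+1$ be the position of the leftmost $0$ and $\rho(\xi)$ that of the rightmost $1$. We call $(\ell,\rho]$ the \emph{hybrid zone} and $W(\xi):=\rho-\ell$ the \emph{width}. The interfaces of width $0$ are the \emph{steps} $H^y:=\mathbf 1_{(-\infty,y]}$.

\subsection{Contributions of this paper}
Our main result settles Conjecture~\ref{conj} in dimension $1$. It holds whenever
\begin{equation}\label{eq:range}
\frac r2+r^{0.96}\le T\le r-r^{0.96}.
\end{equation}

\begin{theorem}\label{thm:cluster}
There exists $r_0$ such that if $r\ge r_0$ and $T$ satisfies~\eqref{eq:range}, then for every $L$,
\[
\lim_{t\to\infty}\ \sup_{\xi_0}\ \Prb\bigl(\xi_t\text{ is not constant on }[-L,L]\bigr)=0 .
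\]
In particular, every stationary distribution is concentrated on the two constant configurations.
\end{theorem}

\noindent We deduce this from a description of the interface.

\begin{theorem}\label{thm:interface}
Under the same assumptions, the following hold.
\begin{enumerate}[(i)]
\item From every interface, the process reaches a step in finite expected time. In particular, the process started from $H^0$ is positive recurrent modulo translations.
\item There exists $v=v(r,T)\in(0,\infty)$ such that, if $\xi_0=H^0$, then $t^{-1/2}(\ell(\xi_{ut}),\rho(\xi_{ut}))_{u\ge0}$ converges in law to $(\mathsf B_{vu},\mathsf B_{vu})_{u\ge0}$ as $t\to\infty$, where $\mathsf B$ is a standard Brownian motion.
\end{enumerate}
\end{theorem}

Combined with the earlier results above, none of which is used in our proofs, Theorem~\ref{thm:cluster} gives the phase diagram on $\Z$ for $T=\lceil2\theta r\rceil$, with $\theta\neq 1/4$ fixed and $r$ large:
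\begin{itemize}
\item for $0<\theta<1/4$ there is coexistence;
\item for $1/4<\theta\le 1/2$ there is clustering;
\item for $\theta>1/2$ there is fixation.
\end{itemize}

Our approach comes from the work of Falgas-Ravry and Sarkar~\cite{FRS} on bootstrap percolation in random geometric graphs. In their model, a vertex on the boundary of a large infected region, in a background of infection density $p$, sees a proportion about $(1+p)/2$ of infected neighbours. They turn this into a growing lemma, by which the region spreads if the threshold is below $(1+p)/2$, and they then identify the local configurations that can block it. In our model, a site holding opinion $1$ cannot change it if more than a proportion $1-\theta$ of its neighbours agree, and the disordered background has density $p=1/2$. The growth condition becomes $1-\theta<3/4$. (The same half-space count lies behind the values $1/4$ and $3/4$ in~\cite{Dur92,DS93}.)

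We prove a growing lemma in this setting, and use it to show that a region of $1$s advances until it meets a region where $0$s can establish themselves. Unlike the blocking sets of~\cite{FRS}, these obstacles move, and the dynamics keeps creating new ones. We deal with this by an induction over scales, using a Lyapunov function which involves only the width of the interface and its longest run of each opinion.

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} collects notation and some simple tools. In Section~\ref{sec:fronts} we prove the growing lemma and use it to control the process up to time $\exp(r^{0.89})$. In Section~\ref{sec:global} we pass to all times and prove Theorems~\ref{thm:cluster} and~\ref{thm:interface}. Section~\ref{sec:remarks} lists some open problems.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
Throughout, $r$ is large and~\eqref{eq:range} holds. We set
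\[
k:=r+1-T,\qquad \mu:=r^{0.96},\qquad \lambda:=\lceil\log^2r\rceil,\qquad\text{so that}\qquad \mu\le k,\quad 2k\le r-2\mu+2 .
\]
Spatial intervals are intervals of integers, and we omit rounding where it plays no role. A \emph{run} of $\xi$ is an interval, possibly empty and not necessarily maximal, on which $\xi$ is constant. We write $S(x)$ for the number of $1$s in the \emph{neighbourhood} $[x-r,x+r]$ of $x$, and $\|\cdot\|_q$ for the $L^q$ norm.

The letters $c,C$ denote positive constants independent of $r$ and $T$. Until Section~\ref{sec:thm2}, asymptotic notation refers to $r\to\infty$. An event holds \emph{with very high probability} (w.v.h.p.) if it fails with probability $O(r^{-A})$ for every fixed $A$.

\subsection{Probabilistic tools}
We give each site independent rate-$1$ Poisson processes of \emph{birth marks} and \emph{death marks}. A birth mark at $x$ is \emph{effective} if $S(x)\ge T$, and then sets the value at $x$ to $1$. A death mark is effective if $S(x)\le r+k$, and then sets the value to $0$. This constructs the process from all initial configurations at once, and it preserves the pointwise order. All processes below use the same marks. The dynamics is invariant under reflection, and under exchanging $0$ and $1$.

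\begin{lemma}[Forcing]\label{lem:force}
Suppose that a sequence of $j\le r/2$ flips is allowed from $\xi_0$, and that at each stage at most $n$ sites are able to flip. Then with probability at least $n^{-j}/2$, these are the first $j$ flips of the process and they occur by time $r$.
\end{lemma}
\begin{proof}
The jump chain follows the sequence with probability at least $n^{-j}$. Given this, each holding time has mean at most $1$. Apply Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:conc}
Consider at most $3r$ sites, the value of each being determined by its own marks and changing only at those marks. Let $r^{0.51}\le N\le r$ and $t\ge1$. With probability at least $1-t\exp(-cN^2/r)$, the number of $1$s among these sites is within $N$ of its mean at all times up to $t$.
\end{lemma}
\begin{proof}
Apply Hoeffding's inequality at the multiples of $1/r$. Between two such times, the number of marks is Poisson with mean at most $6$, and exceeds $N/3$ with probability at most $e^{-N}$.
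\end{proof}

\subsection{Elementary considerations on the threshold voter model}
The \emph{mass} $m(\zeta)$ of an interface $\zeta$ is $\ell(\zeta)$ plus the number of $1$s in the hybrid zone. It is increasing in $\zeta$, and $\ell\le m\le\rho$. Let $h_t$ be the process started from $H^0$, and put
\[
W_t:=W(h_t),\qquad U_t:=\sup_{s\le t}\max\bigl(\rho(h_s),-\ell(h_s)\bigr),\qquad \sigma(t):=\|m(h_t)\|_2 .
\]
We call $U_t$ the \emph{displacement}, and use the same word for translates and reflections of $h$. Reflecting in $1/2$ and exchanging the opinions shows that $m(h_t)$ is symmetric, and that $\rho(h_t)$ and $-\ell(h_t)$ have the same law.

The quantity $\rho$ can increase only at a birth mark in $(\rho,\rho+r]$. Hence its largest increase over a time interval of length $t$ is dominated by $r$ times a Poisson variable of mean $rt$, and the same holds for $-\ell$. We refer to this as \emph{finite speed}.

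For an interface $\zeta$, let $p_t(\zeta)$ be the expected mass at time $t$ of the process $\zeta_t$ started from $\zeta$. Then $p_t$ is increasing and $p_t(H^y)=y$. Consequently
\begin{equation}\label{eq:mart}
\ell(\zeta)\le p_t(\zeta)\le\rho(\zeta),\qquad\text{and}\qquad \bigl(p_{t-s}(\zeta_s)\bigr)_{0\le s\le t}\text{ is a martingale.}
\end{equation}

\begin{lemma}[Following a run]\label{lem:run}
Let $(x,y]$ be a run of $1$s of $\xi_0$, and let $\zeta,\zeta'$ start from $H^y$ and $1-H^x$. Let $R_t$ be the set of sites to the left of all $0$s of $\zeta_t$ and to the right of all $0$s of $\zeta'_t$. Up to and including the first time that $|R_t|\le 2r$, we have $\xi_t\ge\min(\zeta_t,\zeta'_t)$, so that $R_t$ is a run of $\xi_t$, and $(\zeta,\zeta')$ evolves as an independent pair. The analogous statement holds for runs of $0$s.
\end{lemma}
\begin{proof}
While $|R_t|>2r$, on each neighbourhood one of $\zeta_t,\zeta'_t$ is identically $1$. So their minimum evolves as the process started from $\mathbf 1_{(x,y]}$, and no site is able to flip in both.
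\end{proof}

\begin{lemma}\label{lem:walk}
For $n\in\mathbb N$, $s>0$ and $q\ge2$, and with $C_q$ depending only on $q$,
\[
\|U_{ns}\|_q\le n\,\E W_s+C_q\sqrt n\,\|U_s\|_q,\qquad |\sigma(ns)-\sqrt n\,\sigma(s)|\le 2n\|W_s\|_2 .
\]
\end{lemma}
\begin{proof}
Let $P_0=0$. At time $js$ start a process from $H^{P_j}$, and let $P_{j+1}$ be its value of $\rho$ at time $(j+1)s$. Define $Q_j$ in the same way using $\ell$. We call $P$ and $Q$ the \emph{upper} and \emph{lower walks}. They have i.i.d.\ increments of means $\pm\E W_s/2$, and $H^{Q_j}\le h_{js}\le H^{P_j}$.

During $[js,(j+1)s]$, the value of $\rho(h_t)$ exceeds $P_j$ by at most a copy of $U_s$. The largest of these $n$ copies has $L^q$ norm at most $n^{1/q}\|U_s\|_q$. The first bound now follows from the Doob and Marcinkiewicz--Zygmund inequalities, and symmetry.

Next, each of $P_n$ and $Q_n$ differs from a sum of $n$ independent copies of $m(h_s)$ by at most $n\|W_s\|_2$ in $L^2$. Take $L^2$ norms of positive parts in $Q_n\le m(h_{ns})\le P_n$. Since $\|Y^+\|_2=\|Y\|_2/\sqrt2$ for symmetric $Y$, the second bound follows.
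\end{proof}

\begin{lemma}\label{lem:seed}
From any configuration, some allowed sequence of at most $j^2$ flips in $[-j,j]$ produces a run of length $j$ inside $[-j,j]$.
\end{lemma}
\begin{proof}
Start with the run $\{0\}$. Given a run $[x,y]$, say of $1$s, we find a longer run inside $[x-1,y+1]$. We may assume $\xi(x-1)=\xi(y+1)=0$. If $S(y+1)\ge r$, flip $y+1$. Otherwise $S(y)\le r$, so we may flip $y$. After this $S(y)\le r-1$, so we may flip $y-1$, and so on until $[x-1,y+1]$ is a run of $0$s.
\end{proof}

\section{Thin fronts}\label{sec:fronts}
\subsection{A growing lemma}
A typical boundary located at $y$ should consist of $1$s up to $y-k$, fair coin tosses on $(y-k,y+k]$, and $0$s beyond. To measure the departure of $\xi$ from this shape, let
\begin{itemize}
\item $Z_y(\xi)$ be the number of $0$s in $(-\infty,y-k]$;
\item $D_y(\xi)$ be the number of $1$s in $(y-k,y+k]$, minus $k$;
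\item $O_y(\xi)$ be the number of $1$s in $(y+k,\infty)$.
\end{itemize}
For an interface, $m-y=D_y+O_y-Z_y$. When $Z_y(\xi)$ is finite, we define the \emph{excess}
\[
E_y(\xi):=m\bigl(\xi\mathbf 1_{(-\infty,\,y+k+\mu/2]}\bigr)-y .
\]

\begin{definition}
A configuration is \emph{ahead of $y$} if births are effective at all $x\le y+k$ and deaths are effective at no $x\le y-k$. It is \emph{behind $y$} if deaths are effective at all $x>y-k$ and births are effective at no $x>y+k$.
\end{definition}

Here is the half-space count. For an interface, $S(x)$ equals $m-x+r+1$, plus the number of $0$s to the left of $x-r$, minus the number of $1$s to the right of $x+r$. So if there are no $1$s to the right of $x'+r$, then $S(x)\ge m-x'+r+1$ for all $x\le x'$. Taking $x'=y\pm k$ gives:
\begin{equation}\label{eq:half}
\text{an interface with $m\ge y$ and no $1$s to the right of $y-k+r$ is ahead of $y$.}
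\end{equation}
To apply this to the typical shape we need $y+k\le y-k+r$. This is the condition $\theta>1/4$.

Given a function $y(t)$, the \emph{barrier} is the process in which a birth mark at $(x,t)$ acts if and only if $x\le y(t)+k$, and a death mark acts if and only if $x>y(t)-k$. Its sites evolve independently. If $\xi_0$ dominates the initial barrier, then $\xi_t$ continues to dominate the barrier as long as it is ahead of $y(t)$. Similarly, a process below the barrier stays below it as long as it is behind $y(t)$. When $y(t)\equiv y$ we speak of the \emph{frozen barrier} $\beta^y$. It satisfies
\begin{equation}\label{eq:frozen}
\E\, m(\beta^y_t)-y=e^{-2t}D_y+e^{-t}(O_y-Z_y)\ge e^{-2t}(m-y)-e^{-t}Z_y,
\end{equation}
where the quantities on the right are evaluated at time $0$.

\begin{lemma}[Growing lemma]\label{lem:grow}
Let $r^{0.51}\le N\le r^{0.95}$ and $Z_y(\xi_0)\le N$. Suppose that either
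\begin{enumerate}[(i)]
\item $E_y(\xi_0)\ge-3N$ and $y'=y-2\lambda^2N$, or
\item $E_y(\xi_0)\ge\lambda^7N$ and $y'=y+\lambda^3N$.
\end{enumerate}
Then with probability at least $1-\exp(-cN^2/r)$ the following hold. For all $t\le\lambda$, the configuration $\xi_t$ is ahead of $y'$ and $E_y(\xi_t)\ge y'-y$. Moreover $Z_{y'}(\xi_\lambda)\le N$ and $D_{y'}(\xi_\lambda)\ge-N$.
\end{lemma}
\begin{proof}
Take $y=0$. Let $z=\lambda^2N$ in case (i) and $z=\lambda^3N$ in case (ii). Let $\beta$ be the barrier with
\[
y(t)=y'+\lceil z(1-t/\lambda)\rceil,\qquad \beta_0=\xi_0\mathbf 1_{(-\infty,k+\mu/2]} ,
\]
and start all frozen barriers from $\beta_0$. We claim that $\E\,m(\beta_t)\ge y(t)+N$ for all $t\le\lambda$.

Fix $t$ and write $u=y(t)$. Since $y(\cdot)$ is non-increasing, $\beta_t\ge\beta^u_t$. If $t\ge1$, consider a site of $(u+k,u+k+z/3\lambda]$. Suppose that it has a death mark in $[t-1,t-3/4]$, a birth mark in $(t-3/4,t-1/2]$, and no death mark in $(t-3/4,t]$. Then it has value $1$ in $\beta_t$ and $0$ in $\beta^u_t$. So by~\eqref{eq:frozen},
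\[
\E\,m(\beta_t)-u\ge e^{-2t}(m(\beta_0)-u)-e^{-t}Z_u(\beta_0)+\frac{cz}{\lambda}\mathbf 1_{t\ge1}.
\]
In case (i) we have $m(\beta_0)-u\ge z-3N$ and $Z_u(\beta_0)\le N$. The claim follows from the first term if $t\le1$, and from the last term if $t\ge1$. In case (ii) we have $m(\beta_0)-u\ge\lambda^4z/2$ and $Z_u(\beta_0)\le3z$. The right side is then at least $z/4$ if $e^t\le\lambda^2$, and at least $cz/\lambda-3z/\lambda^2$ otherwise. This proves the claim.

Fewer than $3r$ sites of $\beta$ can change. By Lemma~\ref{lem:conc}, with the required probability $m(\beta_t)\ge y(t)$ for all $t\le\lambda$. The barrier has no $1$s to the right of $k+\mu/2\le y(t)-k+r$, so it is ahead of $y(t)$ by~\eqref{eq:half}. Any configuration above it is then also ahead of $y(t)$, so the inequality $\xi_t\ge\beta_t$ is preserved at every mark. This gives the first assertion.

Finally $\xi_\lambda\ge\beta^{y'}_\lambda$. The means of $Z_{y'}(\beta^{y'}_\lambda)$ and $D_{y'}(\beta^{y'}_\lambda)$ are $O(re^{-\lambda})$, so the second assertion follows from Lemma~\ref{lem:conc}.
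\end{proof}

\subsection{Fronts stay thin}
\begin{definition}
Let $r^{0.51}\le N\le r^{0.95}$, $G=G_N:=\lambda^8N$ and $G\le g\le\mu/4$. An interface is an \emph{$(N,g)$-front centred at $y$} if
\[
Z_{y-g}\le N,\qquad O_{y+g}\le N,\qquad |m-y|\le g+2N .
\]
An \emph{$N$-front} is an $(N,G)$-front.
\end{definition}
\noindent The step $H^y$ is an $N$-front centred at $y$. The next argument is a discrete version of the squeezing technique for travelling waves (see Chen~\cite{Chen97}).

\begin{lemma}\label{lem:squeeze}
Let $\zeta_0$ be an $(N,g)$-front centred at $y$. With probability at least $1-2\exp(-cN^2/r)$ the following hold. For all $t\le\lambda$, the interface $\zeta_t$ is ahead of $y-2g$ and behind $y+2g$, and $|m(\zeta_t)-y|\le2g$. Moreover $\zeta_\lambda$ is an $(N,\max(G,g-N))$-front centred at one of $y\pm\lambda^3N/2$.
\end{lemma}
\begin{proof}
By symmetry assume $m\ge y$. Then $E_{y-g}\ge g-N\ge\lambda^7N$, so Lemma~\ref{lem:grow}(ii) applies at $y-g$. After reflecting and exchanging the opinions, Lemma~\ref{lem:grow}(i) applies at $y+g$. Put $y_1=y-g+\lambda^3N$ and $y_2=y+g+2\lambda^2N$. We obtain the first assertion, and at time $\lambda$ we have $Z_{y_1}\le N$, $O_{y_2}\le N$ and $y_1-2N\le m\le y_2+2N$. Both $y_1$ and $y_2$ are within $g-N$ of $y+\lambda^3N/2$.
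\end{proof}

\begin{corollary}\label{cor:stable}
Let $(N,t_N)$ be $(r^{0.8},\exp(r^{0.59}))$ or $(r^{0.95},\exp(r^{0.89}))$. Let $\zeta_0$ be an $N$-front centred at $y_0$, with hybrid zone within distance $r$ of $y_0$. With probability at least $1-1/t_N$, the following hold up to time $t_N$.
\begin{enumerate}[(i)]
\item Each $\zeta_{j\lambda}$ is an $N$-front, with an adapted centre $y_j$ satisfying $|y_{j+1}-y_j|\le\lambda^3N$.
\item During $[j\lambda,(j+1)\lambda]$ the process is ahead of $y_j-2G$ and behind $y_j+2G$.
\item The width is at most $r^2$.
\end{enumerate}
\end{corollary}
\begin{proof}
Parts (i) and (ii) follow by iterating Lemma~\ref{lem:squeeze}. Given these, only sites within distance $2rt_N$ of $y_0$ ever flip. With probability at least $1-e^{-r/3}$, each of these sites receives marks of both kinds in every time interval of length $r$ before $t_N$.

Let $t\in[j\lambda,(j+1)\lambda]$. Throughout $[\max(0,t-r),t]$ the process is ahead of $y_j-r^2/4$ and behind $y_j+r^2/4$. So at time $t$ its hybrid zone lies within distance $r^2/4+k$ of $y_j$.
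\end{proof}

\subsection{Fronts move}
We next show that the martingale in~\eqref{eq:mart} stays close to the centre of a front, and that it fluctuates.

\begin{lemma}\label{lem:p}
If $\zeta$ is an $N$-front centred at $y$ of width at most $r^4$, then $|p_s(\zeta)-y|\le5G$ for all $s\ge0$.
\end{lemma}
\begin{proof}
For $s\le\lambda$ this follows from Lemma~\ref{lem:squeeze} and finite speed. Let $s\ge\lambda$, and start $\zeta'$ from $H^{y+4G}$. W.v.h.p.\ $\zeta$ is behind $y+2G$ and $\zeta'$ is ahead of $y+2G$ throughout $[0,\lambda]$. The two frozen barriers at $y+2G$ started from $\zeta_0$ and $\zeta'_0$ differ initially at no more than $r^5$ sites, and each discrepancy disappears at rate at least $1$. So w.v.h.p.\ they agree at time $\lambda$, and $\zeta_\lambda\le\zeta'_\lambda$.

By~\eqref{eq:mart}, finite speed and the Cauchy--Schwarz inequality,
\[
p_s(\zeta)=\E\, p_{s-\lambda}(\zeta_\lambda)\le \E\, p_{s-\lambda}(\zeta'_\lambda)+1=y+4G+1.
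\]
The lower bound is symmetric.
\end{proof}

We shall use the following observation.
\begin{equation}\label{eq:fill}
\text{Flipping the $j$ leftmost $0$s of an $N$-front centred at $y$ gives one centred at $y+j$.}
\end{equation}
Indeed, the conditions on $Z$ and $m$ are immediate. Suppose $(y+G+k,y+G+k+j]$ contains $n$ ones. Then at most $N-n$ old ones and at most $n$ new ones lie to its right, which gives the condition on $O$. These flips are allowed, since the leftmost $0$ has $r\ge T$ ones immediately to its left. Symmetrically, we may move the centre to $y-j$ by flipping the $j$ rightmost $1$s.

\begin{lemma}\label{lem:var}
Let $\zeta_0$ be an $N$-front of width at most $r^2$, let $t\ge2r$, and let $M_s=p_{t-s}(\zeta_s)$. Then $\E(M_{2r}-M_0)^2\ge\exp(-r^{0.52})$.
\end{lemma}
\begin{proof}
Let $y$ be the centre and $N'=r^{0.51}$. W.v.h.p.\ $\zeta_\lambda$ lies between the frozen barriers at $y\pm2G_N$ started from $\zeta_0$. W.v.h.p.\ each of these has $Z=O=0$ and $|D|\le N'$ at its own position at time $\lambda$. Then $\zeta_\lambda$ is an $(N',2G_N)$-front. Applying Lemma~\ref{lem:squeeze} a further $\sqrt r$ times, w.v.h.p.\ we have an $N'$-front at a fixed time before $r$. By finite speed its width is w.v.h.p.\ at most $r^4/2$.

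Now force the $j=11G_{N'}$ leftmost $0$s to flip. By Lemma~\ref{lem:force} this happens within a further time $r$ with probability at least $r^{-5j}/2$. By~\eqref{eq:fill} and Lemma~\ref{lem:p}, it increases $M$ by at least $G_{N'}\ge1$. Since $r^{-5j}/4\ge\exp(-r^{0.52})$, the lemma follows from the orthogonality of martingale increments.
\end{proof}

From now on, set $X:=\exp(r^{0.54})$.

\begin{lemma}\label{lem:escape}
Let $N=r^{0.8}$, and let $\zeta_0$ be as in Corollary~\ref{cor:stable}. With probability at least $1/X$, there is a time $t\le\exp(r^{0.55})$ such that $\rho(\zeta_t)\le y_0-X$, and such that $\zeta_s$ is behind $y_0+22G$ for all $s\le t$.
\end{lemma}
\begin{proof}
Take $y_0=0$. Let $t_1$ be $\exp(r^{0.55})$ rounded down to a multiple of $2r\lambda$, and let $M_s=p_{t_1-s}(\zeta_s)$. Let $\tau$ be the first time $j\lambda$ at which $y_j\le-2X$, or $y_j\ge20G$, or the conclusion of Corollary~\ref{cor:stable} has failed, or $j\lambda=t_1$. By finite speed and H\"older's inequality, the failure event contributes $o(1)$ to the moments below. Outside it, $M_\tau$ is within $5G$ of the centre.

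Let $\tau'$ be $\tau$ rounded up to a multiple of $2r\lambda$. Then $\E(M_{\tau'}-M_0)^2\le10X^2$, by finite speed. By Lemma~\ref{lem:var} the left side is at least $\exp(-r^{0.52})\,\E\tau'/(2r\lambda)$. Hence $\Prb(\tau=t_1)=o(1/X)$.

Let $\pi$ be the probability that we stop, without failure, with $y_j\le-2X$. Optional stopping gives
\[
5G\ge M_0=\E M_\tau\ge15G(1-\pi)-3X\pi-o(G),
\]
so $\pi\ge1/X$. On this event, the lemma follows from parts (ii) and (iii) of Corollary~\ref{cor:stable}.
\end{proof}

\subsection{Blocking sets}
We now consider a half-line of $1$s with an arbitrary configuration to its right. The main result of this subsection is that it either advances, or has some chance of being faced by a long run of $0$s.

\begin{proposition}\label{prop:dich}
Suppose $\xi_0=1$ on $(-\infty,0]$. Then at least one of the following holds.
\begin{enumerate}[(a)]
\item With probability at least $1/3$, we have $\xi_t=1$ on $(-\infty,r^{19}]$ for some $t\le r^{20}$.
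\item With probability at least $\exp(-r^{0.82})$, there is a run of $X$ zeros inside $[-2X,2X]$ at some time $t\le\exp(r^{0.56})$.
\end{enumerate}
\end{proposition}

Let $\Delta:=r^{0.78}$ and $J:=(k,k+r]$. We call $(-k,k]$ and $(k+r,3k+r]$ the \emph{flanks} of $J$.

\begin{definition}
A configuration $\xi$ is \emph{blocked at $0$} if $\xi\le\hat\xi$ for some $\hat\xi$ with the following properties: it equals $1$ outside $J$ and its flanks; it has at most $\Delta$ ones in $J$; and in each subinterval $I$ of a flank, its number of $1$s is within $2\Delta$ of $|I|/2$. Being blocked at $y$ is defined by translation.
\end{definition}

\noindent We also say that $\xi$ \emph{reaches} $y$ if $Z_y(\xi)\le r^{0.51}$ and $D_y(\xi)\ge-r^{0.51}$.

\begin{lemma}\label{lem:round}
Suppose $\xi_0$ reaches $0$. Then w.v.h.p.\ there is a time $t\le3\lambda$ at which $\xi_t$ either reaches some $y\in[1,r]$ or is blocked at $0$.
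\end{lemma}
\begin{proof}
Let $N=r^{0.51}$ and $u=-4\lambda^2N$. By two applications of Lemma~\ref{lem:grow}(i), w.v.h.p.\ $\xi_t$ dominates the frozen barrier at $u$ started from $\xi_0$ for all $t\le2\lambda$. Since $D_u(\xi_0)\ge-N-|u|$, Lemma~\ref{lem:conc} shows that w.v.h.p.
\begin{equation}\label{eq:zeros}
Z_u(\xi_t)\le N\quad\text{and}\quad \xi_t\text{ has at most }k+\lambda^3N\text{ zeros in }(-\infty,k],\qquad\text{for all }t\le2\lambda .
\end{equation}
We go through four events. In each case we apply the strong Markov property at the first time the event occurs.

\emph{Event 1: $E_u(\xi_t)\ge\lambda^7N$ for some $t\le2\lambda$.} By Lemma~\ref{lem:grow}(ii), w.v.h.p.\ $\xi_{t+\lambda}$ reaches $u+\lambda^3N\in[1,r]$, and we are done.

\emph{Event 2: for some $t\le2\lambda$, there are at least $r^{0.52}$ ones in $(k,k+\mu/4]$, or at least $k+r^{0.53}$ ones in $(-k,k]$.} By~\eqref{eq:zeros}, this implies Event 1.

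\emph{Event 3: for some $t\le\lambda+1$, there are at least $r^{0.53}$ ones in $J$.} W.v.h.p.\ at least $r^{0.53}/10$ of them receive no death mark in $[t,t+1]$. By~\eqref{eq:zeros}, during this time every $x\in(k,k+r^{0.53}/20]$ satisfies
\[
S(x)\ge(k-x+r+1)-(k+\lambda^3N)+r^{0.53}/10\ge T .
\]
W.v.h.p.\ at least $r^{0.52}$ of these sites receive a birth mark and no death mark in $[t,t+1]$. Then Event 2 occurs.

\emph{Event 4: for some $t\le\lambda$, there are at least $T+r^{0.77}$ ones in $(k+r,k+2r]$.} Let $s=r^{-0.23}/10$. W.v.h.p.\ this interval receives at most $r^{0.77}/2$ death marks during $[t,t+s]$. Births are then effective throughout that time at the last $r^{0.77}/2$ sites of $J$. The number of these sites that receive a birth mark and no death mark is binomial, with mean $(1+o(1))r^{0.54}/20$. So w.v.h.p.\ Event 3 occurs.

We may therefore assume that none of the four events occurs. Let $t\le\lambda$. If $x\in(-k+\Delta,k]$, then the number of $0$s in the neighbourhood of $x$ is at least
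\[
(k-r^{0.53})+(x+r-k-r^{0.53})\ge T .
\]
If $x\in(k+r,3k+r-\Delta]$, then
\[
S(x)\le r^{0.53}+(T+r^{0.77})+(2k-\Delta)\le r+k .
\]
Thus deaths are effective throughout $[0,\lambda]$ at all but $\Delta$ fixed sites of each flank. Let $\omega(x)=0$ if the last mark at $x$ in $[0,\lambda]$ is a death mark, and $\omega(x)=1$ otherwise. Then $\xi_\lambda\le\omega$ on the flanks, apart from the exceptional sites. By Hoeffding's inequality, w.v.h.p.\ $\omega$ has $|I|/2\pm\Delta$ ones in every subinterval $I$ of a flank. As $J$ contains fewer than $r^{0.53}$ ones, $\xi_\lambda$ is blocked at $0$.
\end{proof}

\begin{lemma}\label{lem:open}
Suppose $\xi_0$ is blocked at $0$. With probability at least $\exp(-r^{0.81})$, one of $(-X,0]$ and $(2k+r,2k+r+X]$ is a run of $0$s at some time $t\le2\exp(r^{0.55})$.
\end{lemma}
\begin{proof}
By monotonicity we may take $\xi_0=\hat\xi$. Let $N=r^{0.8}$ and $G=G_N$. First flip all the $1$s in $J$. This is allowed because each of them sees at least $r-\Delta\ge T$ zeros. Then flip the $30G$ ones nearest to $J$ on either side, working outwards. By Lemma~\ref{lem:force}, all this happens by time $r$ with probability at least $(5r)^{-61G}/2$.

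Restart the clock. The configuration is now $\zeta_0+\zeta'_0$, where $\zeta_0$ is the part to the left of $J$ and $\zeta_0'$ is the part to the right. By~\eqref{eq:fill}, $\zeta_0$ is an $N$-front centred at $-30G$. Run the processes $\zeta$ and $\zeta'$ separately.

By Lemma~\ref{lem:escape}, with probability at least $1/X$ we have $\rho(\zeta_t)\le-X$ at some time $t\le\exp(r^{0.55})$, and $\zeta$ is behind $-8G$ until then. Meanwhile $\zeta$ lies below the frozen barrier at $-8G$ started from $\zeta_0$. This barrier has no $1$s to the right of $k-8G$. In each subinterval $I$ of $(-k,k-8G]$, its mean number of $1$s is at most $|I|/2+2\Delta$. By Lemma~\ref{lem:conc}, with probability at least $1/2X$ we therefore also have, up to that time,
\[
\zeta\text{ has at most }\max\bigl(0,(k-u+1)/2-2G\bigr)\text{ ones in }[u,\infty),\qquad\text{for every }u\in(-k,k].
\]
This event is determined by the marks at sites $x\le k$. It is thus independent of the corresponding event for $\zeta'$, which is determined by the marks at sites $x>k+r$.

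Suppose both events occur, and consider times up to the earlier of the two escape times. For $1\le i\le r$, the number of $1$s of $\zeta$ in the neighbourhood of $k+i$ is at most
\[
\psi(i):=\max\bigl(T-i-2G,\ (r+1-i)/2\bigr),
\]
and the number of $1$s of $\zeta'$ is at most $\psi(r+1-i)$. Since $(r+1)/2<T\le r$, each of the four possible sums is less than $T$. So no birth is effective in $J$ for the configuration $\zeta+\zeta'$. Sites outside $J$ see the $1$s of only one of $\zeta,\zeta'$. Hence $\zeta+\zeta'$ is the true process during this time, and at its end we have the required run. Finally $(5r)^{-61G}/(8X^2)\ge\exp(-r^{0.81})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dich}]
The configuration $\xi_0$ reaches $0$. Apply Lemma~\ref{lem:round} at most $2r^{19}$ times in succession. W.v.h.p., by time $6\lambda r^{19}$ the process either reaches some $y\ge2r^{19}$, or is blocked at some $y\in[0,2r^{19}]$.

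In the first case, Lemma~\ref{lem:grow}(i) shows that w.v.h.p.\ it stays ahead of $r^{19}+k$ for a further time $\lambda$. During this time the at most $r^{0.51}$ zeros in $(-\infty,r^{19}]$ w.v.h.p.\ all flip. So if (a) fails, the second case has probability at least $1/2$, and then (b) follows from Lemma~\ref{lem:open}.
\end{proof}

\section{From thin fronts to clustering}\label{sec:global}
Let $\delta>0$ be a sufficiently small absolute constant, and set
\[
\kappa=\delta/30,\qquad\eta=\kappa/10,\qquad q=100/\eta .
\]
We take $r$ large in terms of these, and let $c,C$ depend on them. We use the scales
\[
t_0=\exp(r^{0.53}),\qquad t_2=\exp(r^{0.83}),\qquad w_0=\exp(r^{0.84}),\qquad t_*=\exp(r^{0.88}).
\]
The main estimate of this section is the following.

\begin{proposition}\label{prop:H}
For every $t\ge t_0$, the following statement holds:
\[
\cH(t):\qquad \|W_t\|_2\le t^{1/2-\kappa},\qquad \|U_t\|_q\le t^{1/2+\eta},\qquad\sigma(t)\ge t^{1/2-\eta}.
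\]
\end{proposition}

Section~\ref{sec:fronts} already gives $\cH(t)$ for $t_0\le t\le t_*$. Indeed, Corollary~\ref{cor:stable} and finite speed give $\|W_t\|_2\le2r^2$ for $t\le t_*$. Applying Lemma~\ref{lem:var} at the multiples of $2r\lambda$ gives $\sigma(t)^2\ge t\exp(-r^{0.52})/(8r\lambda)\ge t^{1-2\eta}$. Finally, fix an integer $n_0\ge2$ with $C_qn_0^{-\eta/2}\le1/2$. Using finite speed for $t\le n_0$, and then Lemma~\ref{lem:walk} with $n=n_0$ inductively, we obtain
\begin{equation}\label{eq:Ubase}
\|U_t\|_q\le r^3t^{1/2+\eta/2}\qquad(1\le t\le t_*).
\end{equation}
At later times the interface will occasionally be wide, and we must show that it recovers.

\subsection{A Lyapunov function}
Let $f(a)=a+1-(a+1)^{1-\eta}$. For $a\ge0$ we have $0\le f(a)\le a$, $\eta\le f'(a)\le1$ and $f''(a)=\eta(1-\eta)(a+1)^{-1-\eta}$. On the convex cone $\mathcal D=\{(w,a,b):a,b\ge0,\ a+b\le1.1w\}$, define
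\[
F(w,a,b):=w^\delta\Bigl(\tfrac32w^2-a^2-b^2-\delta w\bigl(f(a)+f(b)\bigr)\Bigr).
\]
For an interface $\xi$, let $a(\xi)$ and $b(\xi)$ be the lengths of the longest runs of $0$s and of $1$s inside its hybrid zone, and set
\[
V(\xi):=F(W(\xi),a(\xi),b(\xi)).
\]
This plays the role of the inversion count in~\cite{CD95}. The three lengths diffuse at the same rate, and $\frac32-1-1<0$, so $V$ should tend to decrease. The convex function $f$ gives an additional gain when a run is much shorter than $W$.

For small $\delta$, direct differentiation gives the following on $\mathcal D$:
\begin{gather}
\tfrac14w^{2+\delta}\le F\le\tfrac32w^{2+\delta},\qquad
2.9\le\frac{\partial_wF}{w^{1+\delta}}\le4,\qquad
\delta\eta\le\frac{-\partial_aF}{w^{1+\delta}}\le2.25,\label{eq:F1}\\
\partial_w^2F=(3+O(\delta))w^\delta,\qquad
\partial_w\partial_aF=O(\delta)w^\delta,\qquad
\partial_a^2F=-(2+\delta wf''(a))w^\delta .\label{eq:F2}
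\end{gather}
Here the constants in $O(\delta)$ are absolute. The same bounds hold with $b$ in place of $a$, and $\partial_a\partial_bF=0$.

A \emph{frame} for $\xi$ is an interval $I=(x,y]$ with $x\le\ell(\xi)$ and $y\ge\rho(\xi)$.

\begin{lemma}\label{lem:frame}
Let $I$ be a frame for $\xi$, let $A$ be a run of $0$s, and let $B$ be a run of $1$s. Suppose that at least nine tenths of each run lies in $I$, and that $|A|+|B|\le1.1|I|$. Then
\[
V(\xi)\le F(|I|,|A|,|B|)-\tfrac1{10}\bigl(|I|-W(\xi)\bigr)|I|^{1+\delta}.
\]
\end{lemma}
\begin{proof}
Each of the two runs is either contained in the hybrid zone or disjoint from it. Let $a'=|A|$ in the first case and $a'=0$ in the second, and define $b'$ likewise. Then $V(\xi)\le F(W,a',b')$, and
\[
|I|-W\ge0.9\bigl(|A|-a'+|B|-b'\bigr).
\]
Move along the segment from $(|I|,|A|,|B|)$ to $(W,a',b')$. By~\eqref{eq:F1}, $F$ decreases by at least $(2.9-2.25/0.9)\int_W^{|I|}w^{1+\delta}\,dw$, which gives the result.
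\end{proof}

Given an interface $\xi_0$ with parameters $W,a,b$, we run \emph{six auxiliary processes}. Two of them start from $H^{\ell(\xi_0)}$ and $H^{\rho(\xi_0)}$. The value of $\ell$ for the first and of $\rho$ for the second are the ends of a frame $I_t$ for $\xi_t$. The other four follow a longest run of $0$s and a longest run of $1$s in the hybrid zone, as in Lemma~\ref{lem:run}. They define intervals $A_t$ and $B_t$.

Let $U$ be the largest of the six displacements up to time $t$. Enlarge the initial frame by $U$ at each end, and shorten the initial runs by $U+r+1$ at each end. Lemma~\ref{lem:frame} and~\eqref{eq:F1} then give the crude bound
\begin{equation}\label{eq:crude}
V(\xi_t)\le V(\xi_0)+C(W+U)^{1+\delta}(U+r).
\end{equation}

\subsection{Wide interfaces shrink}
We treat separately the case where both runs are long and the case where one of them is short.

\begin{lemma}\label{lem:long}
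Suppose $W>w_0$ and $u:=\min(a,b)\ge t_0$. Define $s$ by $u=s^{1/2+2\eta}$, so that $t_0\le s\le W^2$. If $\cH(s)$ holds, then $\E V(\xi_s)\le V(\xi_0)-s$.
\end{lemma}
\begin{proof}
Let $\mathcal G$ be the event that $U\le us^{-\eta/2}=o(u)$ at time $s$. By $\cH(s)$ it fails with probability at most $6s^{-50}$. By~\eqref{eq:crude}, its complement contributes at most $CW^{1+\delta}$ to $\E V(\xi_s)-V(\xi_0)$. On $\mathcal G$, Lemmas~\ref{lem:run} and~\ref{lem:frame} give
\[
V(\xi_s)\le F(W+Y_w,\,a+Y_a,\,b+Y_b),
\]
where $Y_w,Y_a,Y_b$ are the changes in the lengths of $I,A,B$.

Each $Y$ is the difference between the increments of two endpoints. Each such increment differs from a copy of $m(h_s)$ by at most $s^{1/2-\kappa}=o(\sigma(s))$ in $L^2$. The two processes concerned start at distance at least $u$, and they use disjoint sets of sites until one of them has displacement $u/4$. So they can be coupled to agree with an independent pair, except with probability $O(s^{-50})$. By H\"older's inequality,
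\[
\E[Y;\mathcal G]=O(s^{1/2-\kappa}),\qquad \E[Y^2;\mathcal G]=(2+o(1))\sigma(s)^2 .
\]
Apply Taylor's theorem with~\eqref{eq:F1} and~\eqref{eq:F2}, bounding the mixed terms by $2|Y_wY_a|\le Y_w^2+Y_a^2$ and its analogue for $b$. We obtain
\begin{align*}
\E V(\xi_s)-V(\xi_0)\le{}&(3-2-2+O(\delta)+o(1))\,W^\delta\sigma(s)^2\\
&+W^{1+\delta}\bigl(Cs^{1/2-\kappa}-cu^{-1-\eta}\sigma(s)^2\bigr).
\end{align*}
The second line is negative, because $u^{-1-\eta}\sigma(s)^2\ge s^{1/2-5\eta}=s^{1/2-\kappa/2}$. Since $W\ge s^{1/2}$, the first term is at most $-\frac12s^{\delta/2+1-2\eta}\le-s$.
\end{proof}

\begin{lemma}\label{lem:short}
Suppose $W>w_0$ and $\min(a,b)<t_0$. Then there is a stopping time $\tau\le t_2$ with $\E V(\xi_\tau)\le V(\xi_0)-t_2$.
\end{lemma}
\begin{proof}
By symmetry assume $a<t_0$. We follow $I_t,A_t,B_t$, with two modifications.
\begin{enumerate}[(M1)]
\item A run is discarded, and is empty from then on, as soon as its length is less than $r^3$.
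\item Suppose $A_t$ reaches the right end of $I_t$. Then $\xi_t$ has no $1$s beyond the left end of $A_t$, so by Lemma~\ref{lem:run} it lies below the auxiliary process defining that end. We discard $A_t$, and let this process define the right end of the frame from then on. We proceed symmetrically if $B_t$ reaches the left end of $I_t$.
\end{enumerate}
Let $\tau$ be the minimum of $t_2$ and the first time at which one of the following holds. We check these conditions after applying (M1) and before applying (M2).
\begin{enumerate}[(S1)]
\item $|I_t|-W(\xi_t)\ge r^{18}$.
\item $I_t$ contains a run of $X$ zeros of $\xi_t$.
\item One of the six processes has width greater than $r^2$ or displacement greater than $r^3t_2$.
\end{enumerate}
Let $\mathcal G$ be the event that (S3) does not hold at $\tau$. By Corollary~\ref{cor:stable} and finite speed, $\mathcal G$ fails with probability at most $7\exp(-r^{0.89})$.

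On $\mathcal G$, the values of $\ell$ and $\rho$ for the auxiliary processes jump by at most $r^2+1$ at a time. So a run never protrudes from the frame by more than $3r^2$. A run discarded under (M2) is disjoint from the hybrid zone. As (S1) does not hold at that moment, its length is at most $2r^{18}$.

\begin{claim}\label{cl:gain}
We have $\Prb(\tau<t_2)\ge1/3-o(1)$.
\end{claim}
\begin{proof}
At each multiple of $\exp(r^{0.56})$ before $\min(\tau,t_2/2)$, apply Proposition~\ref{prop:dich} with the origin at the current value of $\ell(\xi)$.

If (b) holds, then with probability at least $\exp(-r^{0.82})$ a run of $X$ zeros appears nearby before the next trial. Unless we have stopped already, this run lies in the frame, because $W>w_0$, and so (S2) holds. There is time for $\exp(r^{0.825})$ trials. So with probability $1-o(1)$, either $\tau<t_2$ or we come to a trial at which (a) holds.

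At such a trial, with probability at least $1/3$ the value of $\ell(\xi)$ increases by at least $r^{19}$ within time $r^{20}$. By~\eqref{eq:Ubase}, with probability $1-o(1)$ no auxiliary process moves by more than $r^{15}$ in this time. The left end of the frame then moves by at most $3r^{18}$, even allowing for (M2). So (S1) holds, unless we have stopped earlier.
\end{proof}

Write $F_\tau=F(|I_\tau|,|A_\tau|,|B_\tau|)$, and let $c_w,-c_a,-c_b$ be the partial derivatives of $F$ at $(W,a,b)$. On $\mathcal G$ all three lengths change by $O(r^3t_2)=o(\sqrt W)$. By~\eqref{eq:F2} the Hessian of $F$ is bounded above by $CW^\delta$ as a quadratic form. Hence
\[
F_\tau-V(\xi_0)\le\Lambda_\tau-\Lambda_0+CW^{1+\delta},\qquad\text{where }\Lambda_t:=c_w|I_t|-c_a|A_t|-c_b|B_t| .
\]
At most two modifications are made. Each increases $\Lambda$ by at most $Cr^3W^{1+\delta}$; for (M2) this uses $c_w\ge\max(c_a,c_b)$. Between modifications, each endpoint is within $r^2$ of the martingale~\eqref{eq:mart} of its process, with horizon $t_2$.

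Thus on $\mathcal G$ we have $\Lambda_\tau-\Lambda_0\le\mathcal M+Cr^3W^{1+\delta}$. Here $\mathcal M$ is a sum of increments of these martingales between stopping times, with predictable coefficients of size $O(W^{1+\delta})$. It has mean zero, and $\|\mathcal M\|_2\le Cr^3t_2W^{1+\delta}$ by finite speed. Therefore
\begin{equation}\label{eq:loss}
\E[F_\tau-V(\xi_0);\mathcal G]\le Cr^3W^{1+\delta}.
\end{equation}
In the same way $\E[|A_\tau|;\mathcal G]\le a+Cr^3=o(X)$, so $|A_\tau|\le X/2$ with probability $1-o(1)$.

On $\mathcal G$, Lemma~\ref{lem:frame} gives $V(\xi_\tau)\le F_\tau$. If (S1) holds, it gives
\[
V(\xi_\tau)\le F_\tau-cr^{18}W^{1+\delta}.
\]
The same bound holds if (S2) holds and $|A_\tau|\le X/2$: use the new run in place of $A_\tau$, together with~\eqref{eq:F1}. By Claim~\ref{cl:gain}, we therefore have this stronger bound with probability at least $1/4$. Combining this with~\eqref{eq:loss}, and using~\eqref{eq:crude} outside $\mathcal G$, we get
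\[
\E V(\xi_\tau)-V(\xi_0)\le(Cr^3-cr^{18})W^{1+\delta}\le-t_2 .\qedhere
\]
\end{proof}

These two lemmas form a drift condition with state-dependent time steps, in the sense of Meyn and Tweedie~\cite{MT94}. To control widths up to $x$ they need $\cH(s)$ only for $s\le x^2$, and this allows us to close the induction.

\begin{proof}[Proof of Proposition~\ref{prop:H}]
Let $t>t_*$, and assume $\cH(s)$ for all $s\in[t_0,t/2]$. It suffices to prove $\cH(t)$. By Lemma~\ref{lem:walk},
\begin{gather*}
\|U_t\|_q\le n_0t^{1/2}+C_qn_0^{-\eta}t^{1/2+\eta}\le t^{1/2+\eta},\\
\sigma(t)\ge2^\eta t^{1/2-\eta}-4t^{1/2-\kappa}\ge t^{1/2-\eta}.
\end{gather*}
It remains to bound the width. Let $x=t^{1/2-\delta/10}$, so that $t_2\le x^2\le t/2$. Define stopping times $0=\tau_0\le\tau_1\le\cdots$ for the process $h$ as follows. If the width at time $\tau_j$ is at most $w_0$, take a \emph{unit step}, $\tau_{j+1}=\tau_j+1$. Otherwise wait for the time given by Lemma~\ref{lem:long} or Lemma~\ref{lem:short}. Stop at the first $j$ for which $\tau_j>t$ or $W_{\tau_j}\ge x$. Every step taken lasts at most $x^2$, so the hypothesis of Lemma~\ref{lem:long} is available.

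There are at most $t+1$ unit steps, and by finite speed each increases the expectation of $V$ by at most $w_0^3$. Every other step decreases it by at least $1$. As $V\ge0$, we stop almost surely, and the final value of $V$ has mean at most $(t+1)w_0^3$. By~\eqref{eq:F1}, the probability that we stop with width at least $x$ is at most
\[
4(t+1)w_0^3\,x^{-2-\delta}\le t^{-\delta/5}.
\]
On this event we use $W_t\le2U_t$. Outside it, the first $\tau_j\ge t-x^2$ is at most $t$ and has $W_{\tau_j}<x$. Then $W_t$ is at most $x$ plus two copies of $U_{x^2}$. Hence
\[
\|W_t\|_2\le x+2x^{1+2\eta}+2\|U_t\|_4\,t^{-\delta/20}\le5t^{1/2+\eta-\delta/20}\le t^{1/2-\kappa}.\qedhere
\]
\end{proof}

\subsection{The interface: proof of Theorem~\ref{thm:interface}}\label{sec:thm2}
From now on $r$ and $T$ are fixed, and constants may depend on them.

\begin{proof}[Proof of Theorem~\ref{thm:interface}(i)]
By Proposition~\ref{prop:H}, one of Lemmas~\ref{lem:long} and~\ref{lem:short} applies to every interface of width greater than $w_0$. In both lemmas, the expected decrease of $V$ is at least the duration of the step. So the expected time to reach width at most $w_0$ from $\xi_0$ is at most $V(\xi_0)$.

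There are finitely many interfaces of width at most $w_0$, up to translation. Each can be turned into a step by repeatedly flipping the leftmost $0$. So from each of them, a step is reached within unit time with probability bounded below, while the expected value of $V$ after that unit of time is at most $w_0^3$. The result follows by repeated trials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interface}(ii)]
Let $g(t)=\sigma(t)/\sqrt t$, which is continuous. By Lemma~\ref{lem:walk}, $|g(nt)-g(t)|\le2\sqrt n\,t^{-\kappa}$ for $t\ge t_0$. So $g(2^jt)$ converges uniformly to a continuous function $g_\infty(t)$, and $|g_\infty(t)-g(t)|\le Ct^{-\kappa}$. This limit is invariant under $t\mapsto2t$ and $t\mapsto3t$, so it is a constant $\sqrt v$. Since $g(t)\ge t^{-\eta}$ and $\eta<\kappa$, we have $v>0$.

Fix $K$, and let $t\to\infty$. Take the upper and lower walks of Lemma~\ref{lem:walk} with $s=t^{1-\kappa}$ and $n=\lceil Kt^\kappa\rceil$ steps. Their increments have variance $(v+o(1))s$, and their total drifts are $O(n\E W_s)=o(\sqrt t)$. Moreover
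\[
n\|U_s\|_4^4/t^2=O(t^{4\eta-\kappa})=o(1).
\]
So by the Lindeberg form of Donsker's theorem, the rescaled upper walk converges to $(\mathsf B_{vu})_{u\le K}$. The same estimate shows that the displacements within the $n$ steps are uniformly $o(\sqrt t)$ in probability. Finally, $P_j-Q_j$ is a non-negative submartingale with mean at most $n\E W_s$, so its maximum is also $o(\sqrt t)$ in probability. As $\ell$ and $\rho$ lie between the two walks up to these errors, the result follows.
\end{proof}

\subsection{Clustering: proof of Theorem~\ref{thm:cluster}}
\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
Follow a run of length $x$ as in Lemma~\ref{lem:run}, and rescale space by $x$ and time by $x^2$. By Theorem~\ref{thm:interface}(ii), as $x\to\infty$ its two ends converge to independent Brownian motions until they meet. The distance between these motions doubles before it vanishes with probability $1/2$. So there are $K\ge1$ and $x_0$ with the following property. For $x\ge x_0$, with probability at least $2/5$ a run of length $x$ attains length $2x$ within time $Kx^2$, with neither end moving by more than $Kx$.

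Let $x_j=2^jx_0$. Let $e_j$ be the supremum, over initial configurations, of the expected time until $[-Kx_j,Kx_j]$ contains a run of length $x_j$. By Lemma~\ref{lem:seed} we have $e_0<\infty$, since in each unit of time the marks near the origin produce the required flips with probability bounded below. Repeated trials give $e_{j+1}\le\frac52(e_j+Kx_j^2)$. As $5/2<4$, it follows that $e_j\le K_1x_j^2$ for some constant $K_1$.

Fix $\varepsilon>0$, let $x=x_j\ge L$ be large, and put $s=K_1x^2$. Choose $K_2$, independent of $j$, so that a run covering $[-K_2x,K_2x]$ still covers $[-x,x]$ after time $s$ with probability at least $1-\varepsilon$.

From any configuration, with probability at least $1/2$ a run of length $x$ appears in $[-Kx,Kx]$ by time $2s$. By the Brownian limit, it then covers $[-K_2x,K_2x]$ at time $3s$ with probability bounded below, uniformly in its position and time of appearance. So $\xi_{3s}$ is constant on $[-K_2x,K_2x]$ with probability at least some $\gamma>0$, which depends neither on $j$ nor on $\xi_0$.

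Let $\varphi(t)$ be the supremum in the statement of the theorem. By the Markov property, $\varphi$ is non-increasing and
\[
\varphi(4s)\le\varepsilon+(1-\gamma)\max\bigl(\varphi(s)-\varepsilon,0\bigr).
\]
Letting $j\to\infty$ gives $\lim_{t\to\infty}\varphi(t)\le\varepsilon$. As $\varepsilon$ was arbitrary, the theorem follows.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
We first comment on the two sides of~\eqref{eq:range}, whose exponents we have not optimised.
\begin{itemize}
\item The lower bound on $T$ is needed for the half-space count~\eqref{eq:half}, and its leading term $r/2$ is sharp by Durrett's coexistence theorem. We have not determined what happens for $T=r/2+O(r^{0.96})$.
\item The upper bound is used in Lemma~\ref{lem:open}, where a blocking set is cleared of $1$s. We expect clustering also for $r-r^{0.96}<T<r$. This range is covered neither by Theorem~\ref{thm:cluster} nor by~\cite{ALM92}.
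\end{itemize}
Several other questions remain.
\begin{itemize}
\item The main one is Conjecture~\ref{conj} in dimensions $d\ge2$. The half-space count is the same there, but Section~\ref{sec:global} relies on an interface being described by a single position.
\item Is there, for each $r$, a single critical threshold separating coexistence from clustering? The model has no evident monotonicity in $T$.
\item How does the variance $v(r,T)$ grow with $r$, and what is the tail of the stationary width? Comparison with three non-colliding random walks suggests that $\Prb(W>x)$ has order $1/x$.
\end{itemize}

\end{document}
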